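\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\fo}{f_{\rm o}}
\newcommand{\fw}{f_{\rm w}}
\newcommand{\fc}{f_{\rm c}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The differential power spectrum indicator]{The differential power
spectrum indicator: An exact entropy law and a provable test for chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nature of an orbit can be judged from the rate at which its power spectrum
changes. Vozikis et al. (2018) proposed such a test, the Power Spectrum
Indicator (PSI), and tried it numerically on a two-dimensional map. In this
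article, we pass to zero lag and a Gaussian window, and obtain an indicator,
$\Psi$, whose behavior can be proved for maps and flows of any dimension. For
every bounded data series, $\Psi$ is the source term of a heat equation for
the spectral entropy. This yields an exact sum rule, which diverges whenever
the spectrum has a continuous part, even if the dynamical entropy is zero.
Computed from $2N+1$ iterates, $\Psi$ is $O(\exp(-cN^{1/(1+\tau)}))$ on
analytic tori of Diophantine exponent $\tau$. It stays away from zero on
almost every orbit of an ergodic component of positive entropy, with no
assumption on mixing. Finally, for $C^\infty$ diffeomorphisms, the mean of
$\Psi$ at any single window width bounds the Kolmogorov--Sinai entropy,
however {\it ``sticky''} the motion may be.
\end{abstract}

\noindent{\it keywords\/}: detection of chaos, power spectrum, spectral
entropy, sticky orbits.

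\section{Introduction}

Much of the work on non-integrable systems consists in deciding, from a finite
piece of an orbit, whether that orbit is ordered or chaotic. The classical
criterion is the largest Lyapunov characteristic number - LCN (Benettin et al.
1976). It converges slowly on tori with shear, even when smooth weights are
used (Sander \& Meiss 2024), and a {\it ``sticky''} chaotic orbit may pass for
an ordered one for a long time.

Other tools include the spectral entropy (Powell \& Percival 1979), frequency
map analysis (Laskar 1993), alignment indices (Skokos 2001), weighted Birkhoff
averages (Das \& Yorke 2018, Sander \& Meiss 2020) and their adaptive version
(Ruth \& Bindel 2024). The sharpest theorems concern ordered orbits. On an
analytic torus of Diophantine exponent $\tau$, frequency map analysis over a
time $N$ has error $O(\exp(-cN^{1/(\tau+\beta)}))$, where $\beta>1$ depends on
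the window (Tong \& Li 2026b; for weighted averages, see Tong \& Li 2026a).
Such theorems do not cover chaotic orbits, and Ruth \& Bindel (2024) record
the converse as an open problem. For the 0--1 test, Gottwald \& Melbourne
(2009) treat both kinds of motion. On the chaotic side, however, they assume a
positive spectral density or a sufficiently fast decay of correlations, which
is rarely known in a mixed phase space. Spectral lines can also be separated
from the continuum once the autocorrelations have been estimated (Korda et al.
2020).

Building on Vozikis et al. (2000), Vozikis et al. (2018) proposed to measure
the $\chi^2$-distance between the power spectra of two pieces of the same
orbit. On the evidence of four orbits of the standard map, they argued that
this number vanishes for ordered motion, is positive for chaotic motion, and
reflects the strength of chaos. The extension to flows was left open.

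Here we take the zero-lag limit of their indicator and prove a version of each
of these three claims, in any dimension. The new indicator obeys an exact
entropy law (Theorem 1). This gives a necessary and sufficient condition for a
line spectrum of finite Shannon entropy (Theorem 2). The indicator decays on
tori with the exponent $1/(1+\tau)$ (Theorem 3), and it has an explicit
positive lower limit on chaotic orbits (Theorem 4). It also controls
predictability and entropy at every finite window width (Theorems 5 and 6). We
know of no earlier indicator for which all these properties have been proved.

Section 2 fixes the setting and recalls the PSI. In Section 3, we define the
new indicator and derive the entropy law and the sum rule. Ordered, chaotic and
sticky orbits are treated in Section 4, and Section 5 contains our conclusions.

\section{The model and the PSI method}

\subsection{The model}

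Let $T$ be an invertible, ergodic, measure-preserving map of a Lebesgue
probability space $(X,\mu)$. It may be the time-step map of a flow. Along the
orbit of $x$ we record
\begin{equation}
q_n=f(T^nx), \qquad n\in\mathbb{Z},
\end{equation}
where $f$ is a complex observable with $|f|\le1$. We write $\|\cdot\|$ for the
norm of $L^2(\mu)$, and $h_\mu$ for the Kolmogorov--Sinai entropy.

Let $\fo$ be the projection of $f$ on the closed span of the eigenfunctions of
$T$. Thus $\fo=\sum_j\varphi_j$, where $\varphi_j\circ T=e^{i\omega_j}\varphi_j$,
the $\omega_j$ are distinct, and the line powers $p_j=|\varphi_j|^2$ are
constant. Let $\Pi$ be the Pinsker $\sigma$-algebra, i.e., the largest factor
of zero entropy. The eigenfunctions are $\Pi$-measurable, so
\begin{equation}
f=\fo+\fw+\fc, \qquad \fo+\fw=\Ex[f|\Pi],
\end{equation}
is an orthogonal decomposition into bounded functions. We call them the {\it
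ordered}, {\it weakly chaotic} and {\it chaotic} parts of $f$. We also put
$f_Q=\sum_{j\le Q}\varphi_j$.

On a compact phase space, a finite family of continuous observables is called
{\it separating} if their values along an orbit determine that orbit. The
indicator of a family is the sum of the indicators of its members. For the
standard map,
\begin{equation}
J_{n+1}=J_n+k\cos2\theta_n, \qquad \theta_{n+1}=\theta_n+J_{n+1}
\qquad (\mathrm{mod}\ 2\pi),
\label{eq:map}
\end{equation}
the single observable $f=e^{i\theta}$ is separating, since
$e^{iJ_n}=q_n\bar q_{n-1}$.

We will use three classical facts.

(F1) If $u\in L^1(\mu)$ and $w$ is a polynomial times a Gaussian, then
$s^{-1}\sum_nw((n-t)/s)\,u(T^nx)\to\int w\int u\,d\mu$ as $s\to\infty$, for
almost every $x$ and all $t$. This is Birkhoff's theorem, after a summation by
parts.

(F2) If $u$ is bounded and orthogonal to all eigenfunctions, the same sums with
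an extra factor $e^{-in\omega}$ tend to zero uniformly in $\omega$. This follows
in the same way from the uniform Wiener--Wintner theorem (Bourgain 1990).

(F3) There are increasing $\sigma$-algebras ${\cal F}_n=T^{-n}{\cal F}_0$ that
generate all measurable sets and have intersection $\Pi$ (Rokhlin \& Sinai
1961).

\subsection{The power spectrum indicator}

Vozikis et al. (2018) record the stretching numbers of a deviation vector. From
two pieces of this series, a fixed lag apart, they form Hanning-windowed power
spectra $P_j$ and $P_j'$, and set
\begin{equation}
\psi^2=\sum_j\frac{(P_j'-P_j)^2}{P_j'+P_j}.
\label{eq:psi}
\end{equation}
Stretching numbers can hide chaos. For Arnold's cat map they converge to a
constant, so $\psi^2\le\sum_j|P_j'-P_j|$ tends to zero along every orbit. For
this reason we record phase-space observables. No variational equations are
then needed and, for flows, there is no renormalization time to choose.

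\section{A differential method}

\subsection{The idea}

For a small lag, a $\chi^2$-distance is proportional to a Fisher information,
and Fisher information is the rate at which entropy grows under a heat flow
(de Bruijn's identity; see Stam 1959). With a Gaussian window, a change of the
window width acts on the spectrum through a second-order differential
operator. We therefore take
\begin{equation}
g_s(u)=(\pi s^2)^{-1/4}e^{-u^2/2s^2}, \qquad
\tilde g_s(u)=\sqrt2\,\frac us\,g_s(u), \qquad s\ge1.
\end{equation}
These two windows are orthonormal in $L^2(\mathbb{R})$. For any series with
$|q_n|\le1$ and any real $t$, put
\begin{equation}
(V,W)(t,\omega,s)=\sum_nq_n\,(g_s,\tilde g_s)(n-t)\,e^{-in\omega},
\qquad P=|V|^2 .
\end{equation}
Subscripts $t$ and $\omega$ on $V$, $P$ and related fields denote derivatives,
so that $W=\sqrt2\,sV_t$. Let $d\nu=d\omega/2\pi$ on the circle, and let
$\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. The {\it differential power spectrum
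indicator} is
\begin{equation}
\fl \Psi(t,s)=\lim_{\delta\to0}\frac{2s^2}{\delta^2}\int
\frac{[P(t+\delta)-P(t)]^2}{P(t+\delta)+P(t)}\,d\nu
=s^2\int\frac{P_t^2}{P}\,d\nu=\int F(V,W)\,d\nu ,
\label{eq:Psi}
\end{equation}
where $F(z,w)=2(\RE\bar zw)^2/|z|^2$ and $F(0,w)=0$. The limit passes under the
integral because the first integrand is at most $2|V(t+\delta)-V(t)|^2$. Unlike
(\ref{eq:psi}), the indicator $\Psi$ requires a single dataset, transformed
twice. For real $\kappa$,
\begin{equation}
F(z,w-i\kappa z)=F(z,w), \qquad F(z,w)+F(z,iw)\le2|w|^2 .
\label{eq:F}
\end{equation}

Below, $C$ and $c$ are positive constants, which are absolute unless stated
otherwise. By Parseval's identity, $\|V\|_\nu$, $\|W\|_\nu$ and $\Psi$ are at
most $C$. We write $V[u]$, $W[u]$ when $f$ is replaced by $u$. With
$\Lambda=2\sqrt\pi\,s$, Poisson summation gives, for a pure tone
$q_n=e^{in\beta}$,
\begin{equation}
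\fl (V,W)=\sqrt\Lambda\sum_{l\in\mathbb{Z}}(1,-i\sqrt2\,y_l)\,
e^{-y_l^2/2-iy_lt/s}, \qquad y_l=s(\omega-\beta+2\pi l).
\label{eq:tone}
\end{equation}

The {\it finite-orbit} indicator, $\Psi_N(s)$, is $\Psi(0,s)$ computed after
setting $q_n=0$ for $|n|>N$. The {\it global} indicator is $\av\Psi(s)$, where
$\av\cdot$ is the mean over $x\in X$ and $t\in[0,1]$. Replacing $t$ by $t+1$
in $P$ amounts to replacing $x$ by $Tx$. Hence, this mean is invariant under
translations of $t$, and it equals the time average along almost every orbit.

\subsection{On the entropy of the power spectrum}

Let $m(t,s)=\int P\,d\nu$ be the total power. We define the spectral entropy by
\begin{equation}
{\cal H}(t,s)={\cal E}-\frac m2+\frac{s^2}{4}\,m_{tt}, \qquad
{\cal E}=\int P\ln\frac{\Lambda}{P}\,d\nu .
\end{equation}
With $\eta(u)=-u\ln u$, we have ${\cal E}=\Lambda\int\eta(P/\Lambda)\,d\nu$.
The next theorem says that ${\cal L}{\cal H}=\Psi$, where
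${\cal L}=s\,\partial_s-\frac12s^2\partial_t^2$. It assumes nothing about the
origin of the data.

\begin{theorem}
Let $G_{S,s}$ be the centered Gaussian density of variance $(S^2-s^2)/2$, and
let $*$ denote convolution in $t$. For every series with $|q_n|\le1$ and all
$1\le s_0<S$,
\begin{equation}
{\cal H}(\cdot,S)=G_{S,s_0}*{\cal H}(\cdot,s_0)
+\int_{s_0}^SG_{S,s}*\Psi(\cdot,s)\,\frac{ds}{s}.
\label{eq:law}
\end{equation}
\end{theorem}

\begin{pf}
We may assume that the series is not identically zero. Multiplying out,
\[
P=\sum_{n,l}q_n\bar q_l\,g_s\Big(t-\frac{n+l}{2}\Big)^2
e^{-(n-l)^2/4s^2}\,e^{-i(n-l)\omega}.
\]
Each derivative of $P$ is bounded for $s_0\le s\le S$. The factor $g_s^2$ is a
Gaussian density of variance $s^2/2$, so ${\cal L}$ annihilates it. Therefore
\begin{equation}
{\cal L}P=-\frac{1}{2s^2}P_{\omega\omega}, \qquad {\cal L}m=0 .
\label{eq:LP}
\end{equation}
Next, we have
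\begin{equation}
\fl V=(\pi s^2)^{-1/4}e^{-t^2/2s^2}\,\Phi(t/s-is\omega), \qquad
\Phi(z)=\sum_nq_ne^{-n^2/2s^2+nz/s},
\label{eq:entire}
\end{equation}
with $\Phi$ entire. For each $(t,s)$, the spectrum thus has finitely many zeros.
Away from them $\ln|\Phi|$ is harmonic, whence
$s^2(\ln P)_{tt}+s^{-2}(\ln P)_{\omega\omega}=-2$. Multiplying by $P$ and
integrating, we get
\begin{equation}
\Psi+\Psi^*=2m+s^2m_{tt}, \qquad
\Psi^*=\frac1{s^2}\int\frac{P_\omega^2}{P}\,d\nu .
\label{eq:carlen}
\end{equation}
This is a fixed-time form of an identity of Carlen (1991). In particular,
$\Psi^*\le C$.

Write ${\cal H}=\int\eta(P)\,d\nu+{\cal H}_1$, where
${\cal H}_1=m(\ln\Lambda-\frac12)+\frac14s^2m_{tt}$. By (\ref{eq:LP}) and
(\ref{eq:carlen}),
\[
{\cal L}{\cal H}_1=m+\frac12s^2m_{tt}=\frac12(\Psi+\Psi^*).
\]
For $\epsilon>0$, the chain rule, (\ref{eq:LP}) and one integration by parts in
$\omega$ give
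\[
{\cal L}\int\eta(P+\epsilon)\,d\nu
=\frac12\int\frac{s^2P_t^2-s^{-2}P_\omega^2}{P+\epsilon}\,d\nu .
\]
As $\epsilon\to0$, the right side converges boundedly to
$\frac12(\Psi-\Psi^*)$. For $u=\int\eta(P+\epsilon)\,d\nu+{\cal H}_1$, which has
bounded derivatives, we have $s\,\partial_s(G_{S,s}*u)=G_{S,s}*{\cal L}u$.
Integrating this from $s_0$ to $S$ and letting $\epsilon\to0$ proves
(\ref{eq:law}).
\end{pf}

\subsection{The sum rule}

Put $H(f)=-\sum_jp_j\ln p_j$ if $f=\fo$, and $H(f)=+\infty$ otherwise.

\begin{theorem}
For every ergodic system and every $s_0\ge1$,
\begin{equation}
\int_{s_0}^\infty\av\Psi(s)\,\frac{ds}{s}=H(f)-\av{\cal H}(s_0).
\label{eq:sum}
\end{equation}
Hence, the integral is finite if and only if the spectrum of $f$ consists of
lines whose powers have finite Shannon entropy.
\end{theorem}

We first determine the shape of the lines. Here $|\omega-\omega_j|$ is the
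distance on the circle.

\begin{lemma}
For any bounded $f$, almost every $x$ and all $t$,
\[
\lim_{s\to\infty}\ \sup_\omega\Big|\frac P\Lambda
-\sum_jp_je^{-s^2|\omega-\omega_j|^2}\Big|=0 .
\]
\end{lemma}

\begin{pf}
The function $g_s/\sqrt\Lambda$ is a probability density. Applying (F1) to
$|\fo-f_Q|$ and (F2) to $f-\fo$, we find
$\limsup_s\sup_\omega|V[f-f_Q]|/\sqrt\Lambda\le\|\fo-f_Q\|$. For $f_Q$ the
claim follows from (\ref{eq:tone}), since products of Gaussians centered at
different frequencies tend to zero uniformly. Now let $Q\to\infty$.
\end{pf}

\begin{pf}[Proof of Theorem 2]
Averaging (\ref{eq:law}) gives
$\int_{s_0}^S\av\Psi\,ds/s=\av{\cal H}(S)-\av{\cal H}(s_0)$. Since
$\av m=\|f\|^2$ and $\av{m_{tt}}=0$, we must show that $\av{\cal E}$ tends to
$H(f)+\frac12\|f\|^2$. Note that
\begin{equation}
\frac1{\sqrt\pi}\int_{-\infty}^\infty\eta(p_je^{-y^2})\,dy
=\eta(p_j)+\frac{p_j}2 .
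\label{eq:line}
\end{equation}

For the upper bound we may assume $f=\fo$. By (\ref{eq:tone}) and
orthogonality, $\av P=\Lambda\sum_{j,l}p_je^{-s^2(\omega-\omega_j+2\pi l)^2}$.
The function $\eta$ is concave and subadditive. Hence $\av{\cal E}$ is at most
$\Lambda\int\eta(\av P/\Lambda)\,d\nu$, which is at most the sum of
(\ref{eq:line}) over $j$.

For the lower bound, $|V|\le\sum_ng_s(n-t)$ and (\ref{eq:tone}) give
$P/\Lambda\le1+Ce^{-s^2}$. Thus $\Lambda\eta(P/\Lambda)\ge-o(1)$ uniformly. By
Fatou's lemma, it suffices to bound $\liminf{\cal E}$ for almost every $(x,t)$.
Let ${\cal N}$ be the union of the arcs $|\omega-\omega_j|<L/s$, $j\le Q$. By
Lemma 1, the contribution of the $j$-th arc to ${\cal E}$ tends to the integral
(\ref{eq:line}) restricted to $|y|<L$. Letting $L,Q\to\infty$ settles the case
$f=\fo$.

If $f\ne\fo$, Lemma 1 gives $\limsup\int_{\cal N}P\,d\nu\le\|\fo\|^2$, while
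$m\to\|f\|^2$ by (F1). Outside ${\cal N}$ we have $P/\Lambda\le\delta+o(1)$,
with $\delta=e^{-L^2}+\sum_{j>Q}p_j$. For $\delta<1$, it follows that
$\liminf{\cal E}\ge\|f-\fo\|^2\ln(1/\delta)$, and $\delta$ is arbitrarily small.
\end{pf}

The integral (\ref{eq:sum}) diverges as soon as $\fw\ne0$, so it reveals weak
mixing at zero entropy. It converges for a H\"older observable on any
quasi-periodic $d$-torus, with no arithmetic condition. Indeed, the Fourier
powers then satisfy $\sum p_{\bf k}\ln(1+|{\bf k}|)<\infty$, and we may use
$\eta(p)\le p\ln(1/w)+w$ with $w=(1+|{\bf k}|)^{-d-1}$.

\section{The indicator $\Psi$ on ordered, chaotic and sticky orbits}

The sum rule involves all window widths and a whole orbit. To use the indicator
with a single window, we have to answer three questions:
\begin{enumerate}
\item How fast does it decay on an ordered orbit?
\item What value does it take on a chaotic one?
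\item What does a small value guarantee, at a finite window width?
\end{enumerate}

\subsection{Ordered orbits}

Consider a chain of $\ell\ge1$ analytic $d$-dimensional tori, on which $T^\ell$
is analytically conjugate to the rotation by $\alpha$. We assume that
${\rm dist}({\bf k}\cdot\alpha,2\pi\mathbb{Z})\ge\gamma|{\bf k}|^{-\tau}$ for
all non-zero ${\bf k}\in\mathbb{Z}^d$. For an analytic observable,
\begin{equation}
q_n=\sum_{l=0}^{\ell-1}\sum_{\bf k}c_{l{\bf k}}\,
e^{in({\bf k}\cdot\alpha+2\pi l)/\ell}, \qquad
|c_{l{\bf k}}|\le C_0e^{-c_0|{\bf k}|}.
\label{eq:torus}
\end{equation}

\begin{theorem}
For the series (\ref{eq:torus}),
\begin{equation}
\Psi_N(s)\le Ce^{-cK}, \qquad K=\min\{s^{2/(1+2\tau)},\,N^2/s^2\},
\end{equation}
where $C$ and $c$ depend only on $d,\ell,\gamma,\tau,C_0,c_0$. With $N=\infty$,
the bound holds for $\Psi(t,s)$ at every $t$. The choice
$s=N^{(1+2\tau)/(2+2\tau)}$ gives $\Psi_N\le C\exp(-cN^{1/(1+\tau)})$.
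\end{theorem}

\begin{lemma}
Let $q_n=\sum_jc_je^{in\beta_j}$ be a finite sum. Suppose that $0<L\le\pi s$
and that the arcs $|\omega-\beta_j|<L/s$ are disjoint. Put
$\kappa=-\sqrt2\,s(\omega-\beta_j)$ on the $j$-th arc, and $\kappa=0$
elsewhere. Then $\|W-i\kappa V\|_\nu\le Ce^{-L^2/4}\sum_j|c_j|$.
\end{lemma}

\begin{pf}
For the tone $\beta_j$, equation (\ref{eq:tone}) gives
$|W-i\kappa V|\le\sqrt\Lambda\sum_l|\sqrt2\,y_l+\kappa|\,e^{-y_l^2/2}$. A term
with $|y_l|<L$ vanishes. Since $|\kappa|\le\sqrt2L$, every other term is at most
$Ce^{-L^2/4}e^{-y_l^2/8}$. Finally,
$\|\sqrt\Lambda\sum_le^{-y_l^2/8}\|_\nu\le C$, and we sum over $j$.
\end{pf}

\begin{pf}[Proof of Theorem 3]
We may assume $K\ge1$. The frequencies in (\ref{eq:torus}) with
$|{\bf k}|\le K$ are at least $cK^{-\tau}$ apart, and $sK^{-\tau}\ge\sqrt K$.
Lemma 2 thus applies to their sum with $L=c\sqrt K$. The remaining terms add up
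to at most $Ce^{-cK}$. The truncation changes $V$ and $W$ by at most
$Ce^{-N^2/4s^2}$ in $L^2(\nu)$. By (\ref{eq:F}), for the truncated data,
\[
\fl \sqrt{\Psi_N/2}\le\|W-i\kappa V\|_\nu\le
Ce^{-L^2/4}+C(1+L)(e^{-cK}+e^{-N^2/4s^2})\le Ce^{-cK}.
\]
\end{pf}

\subsection{Chaotic orbits}

\begin{theorem}
For every ergodic system and almost every $x$, as $s\to\infty$ and
$N/s\to\infty$,
\begin{equation}
\|\fc\|^2\le\liminf\Psi_N(s)\le\limsup\Psi_N(s)\le\|\fc\|^2+2\|\fw\|^2 .
\label{eq:limit}
\end{equation}
In particular, if $\fw=0$, then $\Psi_N(s)\to\|\fc\|^2$.
\end{theorem}

The window chosen in Theorem 3 is admissible here. Since $\mu$ is invariant,
the bounds also hold in probability if one uses only the forward iterates
$0,\dots,2N$ and centers the window at $N$.

The proof rests on a central limit theorem in the frequency variable, of the
type of Salem \& Zygmund (1954). We adapt the martingale approximation of
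Peligrad \& Wu (2010), see also Cohen \& Conze (2013), and the method of
characteristic functions of McLeish (1974). Let $Y_s=(V,W)$ at $t=0$, and let
$A_s$ be the same pair for $\fo+\fw$. Let $\Gamma=(\Gamma_1,\Gamma_2)$ consist of
independent standard complex Gaussians, with expectation $\Ex_\Gamma$.

\begin{lemma}
There is a function $\rho(\omega)\ge0$ with $\|\rho\|_\nu=\|\fc\|$ such that,
for almost every $x$ and every bounded Lipschitz $\phi$ on $\mathbb{C}^2$,
\[
\lim_{s\to\infty}\int[\phi(Y_s)-\Ex_\Gamma\,\phi(A_s+\rho\Gamma)]\,d\nu=0 .
\]
\end{lemma}

\begin{pf}
By (F3), $\fc=\sum_jd_j\circ T^j$ is an orthogonal sum, where
$d_j=(\Ex[f|{\cal F}_j]-\Ex[f|{\cal F}_{j-1}])\circ T^{-j}$. Each $d_j$ is
bounded and ${\cal F}_0$-measurable, with $\Ex[d_j|{\cal F}_{-1}]=0$. Put
\[
\fl D(\omega)=\sum_{|j|\le Q}e^{ij\omega}d_j, \quad
\rho_Q(\omega)=\|D(\omega)\|, \quad
Z_s=\sum_n(g_s,\tilde g_s)(n)\,e^{-in\omega}D(\omega)\circ T^n .
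\]
By Parseval's identity, $\rho_Q$ converges in $L^2(\nu)$ to some $\rho$ with
$\|\rho\|_\nu=\|\fc\|$. Shifting a window by $j$ changes it by $O(|j|/s)$ in
$\ell^2$. Together with (F1), this gives
\[
\limsup_s\|Y_s-A_s-Z_s\|_\nu^2\le2\sum_{|j|>Q}\|d_j\|^2 .
\]
So it suffices to prove the claim for fixed $Q$, with $A_s+Z_s$ and $\rho_Q$ in
place of $Y_s$ and $\rho$. Between consecutive cubes the windows change by
$o(1)$ in $\ell^2$, so we may let $s$ run through the cubes of integers. The two
laws being compared have bounded second moments. We may therefore take
$\phi(z)=\exp[i\,\RE(\xi_1z_1+\xi_2z_2)]$, with $\xi$ in a countable dense set.
Constants may now depend on $Q$ and $\xi$.

Let $a_n=\xi_1g_s(n)+\xi_2\tilde g_s(n)$. Then $\sum|a_n|^2\to|\xi|^2$ and
$\max|a_n|=O(s^{-1/2})$. We have $\phi(Z_s)=\exp(i\sum_n\Delta_n)$, with the
martingale differences
$\Delta_n(\omega)=\RE[a_ne^{-in\omega}D(\omega)\circ T^n]$. Their covariance
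\[
B(\omega,\omega')=\sum_n\Ex[\Delta_n(\omega)\Delta_n(\omega')|{\cal F}_{n-1}]
\]
is uniformly bounded. Expand it using
$2\,\RE u\,\RE v=\RE(u\bar v)+\RE(uv)$. We obtain the real part of a finite sum
of terms, each a unimodular factor times a Fourier series in $\omega-\omega'$ or
in $\omega+\omega'$, with coefficients $O(|a_n|^2)$. Parseval's identity gives
\begin{equation}
\int\!\!\int|B(\omega,\omega')|\,d\nu\,d\nu'=O(s^{-1/2}),
\label{eq:B1}
\end{equation}
uniformly in $x$. On the diagonal, the series in $\omega+\omega'=2\omega$ are
still $O(s^{-1/2})$ in $L^2(\nu)$. To the others we apply (F1), with
$u=\Ex[d_j\bar d_l|{\cal F}_{-1}]$. Almost surely, then,
\begin{equation}
B(\omega,\omega)\to\frac12|\xi|^2\rho_Q(\omega)^2 \quad \mbox{in } L^2(\nu).
\label{eq:B2}
\end{equation}

Consider any real martingale differences $u_n=O(|a_n|)$, with conditional
variances $v_n$. Taylor expansion gives
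$\Ex[e^{iu_n+v_n/2}|{\cal F}_{n-1}]=1+O(|a_n|^3)$. The partial products of these
exponentials are uniformly bounded, so telescoping yields
\begin{equation}
\Ex\Big[\exp\sum_n(iu_n+v_n/2)\,\Big|\,\Pi\Big]=1+O(s^{-1/2}).
\label{eq:exp}
\end{equation}
For $u_n=\Delta_n(\omega)$, the exponential in (\ref{eq:exp}) is
$M(\omega)=\phi(Z_s)\,e^{B(\omega,\omega)/2}$. For
$u_n=\Delta_n(\omega)-\Delta_n(\omega')$, it is
$M(\omega)\overline{M(\omega')}\,e^{-B(\omega,\omega')}$. Consequently,
\[
\fl \Big|\Ex[(M(\omega)-1)(\overline{M(\omega')}-1)\,|\,\Pi]\Big|
\le Cs^{-1/2}+C\,\Ex[\,|B(\omega,\omega')|\,|\,\Pi].
\]
The function
$b=\Ex_\Gamma\,\phi(A_s+\rho_Q\Gamma)=\phi(A_s)\,e^{-|\xi|^2\rho_Q^2/4}$ is
$\Pi$-measurable and bounded by 1. Using (\ref{eq:B1}), we obtain
$\Ex|\int b\,(M-1)\,d\nu|^2=O(s^{-1/2})$. This is summable over the cubes, so
$\int b\,(M-1)\,d\nu\to0$ almost surely. By (\ref{eq:B2}),
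$bM-\phi(A_s+Z_s)\to0$ in $L^1(\nu)$, and the claim follows.
\end{pf}

\begin{pf}[Proof of Theorem 4]
Let $A\in\mathbb{C}^2$ and $r>0$. Given $\Gamma_1$, the variable $F(A+r\Gamma)$
is the square of a real Gaussian of variance $r^2$. Hence
$\Ex_\Gamma F(A+r\Gamma)\ge r^2$. As $F$ is lower semicontinuous, it is the
increasing limit of bounded Lipschitz functions $\phi_j\ge0$. By Dini's theorem,
$\min\{r^2,\Ex_\Gamma\phi_j(A+r\Gamma)\}\to r^2$ uniformly for $|A|\le R$,
$0\le r\le R$. If $e_s(\omega)\to0$ in $\nu$-measure, Lemma 3 now gives
\[
\liminf_s\int F(Y_s+e_s)\,d\nu\ge
\liminf_s\int_{\{|A_s|\le R,\ \rho\le R\}}\rho^2\,d\nu .
\]
Since $\nu(|A_s|>R)\le C/R^2$, letting $R\to\infty$ yields
\begin{equation}
\liminf_s\int F(Y_s+e_s)\,d\nu\ge\|\fc\|^2 .
\label{eq:low}
\end{equation}
The truncation error tends to zero in $L^2(\nu)$, so the lower bound in
(\ref{eq:limit}) follows. The same argument proves (\ref{eq:low}) with $F(z,iw)$
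in place of $F(z,w)$.

For the upper bound, fix $Q$ and $L$. Let $\kappa$ be the function of Lemma 2
for $f_Q$, and put $W'=W-i\kappa V$. The support of $\kappa$ has measure
$O(1/s)$, and on it $|V[f-f_Q]|^2=o(s)$ by Lemma 1. Thus
$\|\kappa V[f-f_Q]\|_\nu\to0$, while $\|W[f-f_Q]\|_\nu\to\|f-f_Q\|$ by (F1).
With or without truncation, Lemma 2 gives
\[
\limsup\|W'\|_\nu\le\|f-f_Q\|+CQe^{-L^2/4}.
\]
By (\ref{eq:F}), $\Psi_N\le2\|W'\|_\nu^2-\int F(V,iW')\,d\nu$. Since $W'-W\to0$
in measure, the last integral has lower limit at least $\|\fc\|^2$. Letting
$L\to\infty$ and then $Q\to\infty$, we arrive at
$\limsup\Psi_N\le2\|\fw+\fc\|^2-\|\fc\|^2$, as required.
\end{pf}

\begin{corollary}
Let $T$ be a volume-preserving $C^2$ diffeomorphism of a compact manifold,
observed through a separating family. Then $\liminf\Psi_N(s)>0$ for
Lebesgue-almost every initial point with positive largest LCN. For almost every
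point with no zero Lyapunov exponent, the limit exists.
\end{corollary}

\begin{pf}
By the entropy formula of Pesin (1977), almost every ergodic component with a
positive exponent has $h_\mu>0$. If $\fc$ vanished for all members of the
family, $\Pi$ would contain all Borel sets, and $h_\mu$ would be zero. Almost
every component without zero exponents splits into finitely many cyclically
permuted pieces, on which a power of $T$ is Bernoulli (Pesin 1977). There $\Pi$
is finite, so $\fw=0$. Theorem 4 gives both statements.
\end{pf}

For the map (\ref{eq:map}), let a chaotic component consist of $\ell$ such
pieces, on which $e^{i\theta}$ has means $z_1,\dots,z_\ell$. The limit is then
$1-\ell^{-1}\sum_l|z_l|^2$, however small the LCN may be. The first part of the
corollary also covers the time-step map of a smooth Hamiltonian flow on a
compact regular energy surface. All ergodic time-step maps of a flow have the
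same $\Pi$ and the same span of eigenfunctions. The bounds (\ref{eq:limit}) are
therefore the same for all of them.

\subsection{Sticky orbits and the strength of chaos}

A sticky orbit may need a very long window before (\ref{eq:limit}) takes effect.
The next two results hold at every width. The first says that, while $\Psi$
stays small, each Fourier component continues as a pure tone. Put
$\Omega=\IM(V_t/V)$, with $\Omega=0$ where $V=0$.

\begin{theorem}
Let $|q_n|\le1$, $s\ge1$, $K\ge1$ and $I=[t_0,t_0+Ks]$. For every $t\in I$,
\begin{equation}
\fl \|V(t)-V(t_0)\,e^{i(t-t_0)\Omega(t_0)}\|_\nu^2\le C{\cal R}, \qquad
{\cal R}=\frac Ks\int_I\Psi(t',s)^{1/4}\,dt' .
\label{eq:forecast}
\end{equation}
\end{theorem}

\begin{pf}
From (\ref{eq:entire}) we get the known phase--magnitude relation
$2s^2\Omega=(\ln P)_\omega$ (see, e.g., Auger et al. 2012). Hence
\[
2s^2P\,\Omega_t=P_{t\omega}-P_tP_\omega/P .
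\]
The last term has $L^1(\nu)$-norm at most $\sqrt{\Psi\Psi^*}\le C\sqrt\Psi$. To
estimate $P_{t\omega}$, let $u=sP_t=\sqrt2\,\RE\bar VW$. Then
$\|u\|_1\le\sqrt{m\Psi}$. For $j\le2$, the $j$-th $\omega$-derivatives of
$e^{it\omega}V$ and $e^{it\omega}W$ have $L^2(\nu)$-norm at most $Cs^j$, so
$\|u_{\omega\omega}\|_1\le Cs^2$. Taylor's formula gives
$\|u_\omega\|_1\le2\|u\|_1/\delta+\delta\|u_{\omega\omega}\|_1/2$ for all
$\delta>0$. The best $\delta$ yields $\|u_\omega\|_1\le Cs\Psi^{1/4}$. Since
$\Psi\le C$, we conclude that
\begin{equation}
\int P\,|\Omega_t|\,d\nu\le Cs^{-2}\Psi^{1/4}.
\label{eq:drift}
\end{equation}

Now fix $\omega$, and put $v=|V(t_0)|$, $a=\int_I|\partial_t|V||\,dt$ and
$b=\int_IP|\Omega_t|\,dt$. If $a\ge v/2$, the difference in (\ref{eq:forecast})
is at most $2v+a\le5a$. Otherwise $|V|\ge v/2$ on $I$, so $\Omega$ varies by at
most $4b/v^2$. The difference is then at most
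\[
a+v\min\{2,\,4Ksb/v^2\}\le a+\sqrt{8Ksb}.
\]
In both cases its square is at most $25a^2+16Ksb$. By the Cauchy--Schwarz
inequality, $\int a^2d\nu\le(K/4s)\int_I\Psi\,dt$. Together with
(\ref{eq:drift}), this proves (\ref{eq:forecast}).
\end{pf}

Suppose that an orbit departs from this extrapolation by a fixed amount within a
time $t_*\ge s$. By then, $\Psi$ must have reached a constant multiple of
$(s/t_*)^8$. By Theorem 3, a width of order $(\ln t_*)^{\tau+1/2}$ is enough to
keep the tori of a given class below that level.

We now bound the entropy by the global indicator.

\begin{theorem}
Let $0<r\le1/2$, and suppose that $\av\Psi(s)\le r^{48}$ for some $s\ge1$. Then
there is a square grid of mesh $r$ in $\mathbb{C}$ whose preimage under $f$ is a
partition $\zeta$ with
\begin{equation}
h_\mu(T,\zeta)\le Cr\ln(1/r).
\end{equation}
The constant does not depend on $s$, $f$, $T$ or $\mu$.
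\end{theorem}

\begin{pf}
We use Theorem 5 to encode a long piece of the series at low cost. Take
$K=r^{-4}$. By Jensen's inequality, $\av{\Psi^{1/4}}\le K^{-3}$, so we can fix
$t_0$ with $\Ex{\cal R}\le1/K$.

Let $U=e^{it\omega}V$ for $0\le\omega<2\pi$, so that $\|U_\omega\|_\nu\le Cs$.
Divide $[0,2\pi)$ into $M=\lceil s\sqrt K\rceil$ equal arcs, and choose
$\beta_j$ uniformly at random in the $j$-th arc. With $c_j=U(t_0,\beta_j)$ and
$\Omega_j=\Omega(t_0,\beta_j)$, define on that arc
\[
\hat U(t,\omega)=c_j\,e^{i(t-t_0)(\beta_j+\Omega_j)} .
\]
Poincar\'e's inequality on the arcs, Theorem 5, and the bound
$s|\Omega V|\le|W|$ show that, on average over the $\beta_j$,
\begin{equation}
\fl \frac1{Ks}\int_I\|U-\hat U\|_\nu^2\,dt\le C\Big(\frac1K+{\cal R}\Big),
\qquad \frac1M\sum_j|c_j|^2(1+s^2\Omega_j^2)\le C .
\label{eq:code}
\end{equation}
By Markov's inequality, for each $x$ some choice of the $\beta_j$ satisfies both
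bounds, with a larger $C$.

Replace $c_j$ by zero if $s|\Omega_j|>K$. Round $\beta_j+\Omega_j$ to a multiple
of $1/(sK^2)$, and $c_j$ to the lattice $K^{-1}(\mathbb{Z}+i\mathbb{Z})$. By the
second bound in (\ref{eq:code}), this changes $\hat U$ by $O(K^{-2})$ in mean
square, so the first bound persists. Each retained frequency has at most $CK^3$
possible values. The vector $(c_j)$ lies in a ball of radius $C\sqrt M$, so, by
comparing volumes, it has at most $(CK)^{2M}$ possible values. Thus $\hat U$
belongs to a fixed list of at most $(CK)^{5M}$ functions. From now on, let
$\hat U$ be the first member of this list that is nearest to $U$ in
$L^2(dt\,d\nu)$ over $I$. It depends measurably on $x$.

We decode by
\[
\hat q_n=\int_I\int\hat U(t,\omega)\,e^{i(n-t)\omega}g_s(n-t)\,d\nu\,dt .
\]
This operation is a contraction, being a restriction of the adjoint of the
isometry $q\mapsto U$ from $\ell^2$ to $L^2(dt\,d\nu)$. Applied to $U$, it
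returns $q_n\int_Ig_s(n-t)^2dt$. The squared differences between these numbers
and $q_n$ sum to at most $Cs$ over $n\in I$. Therefore the mean of
$\Ex|q_n-\hat q_n|^2$ over the integers $n\in I$ is at most $C/K=Cr^4$.

A randomly translated grid of mesh $r$ separates $q_n$ from $\hat q_n$ with
probability at most $2|q_n-\hat q_n|/r$. For some translate, the mean
probability $p$ that $\hat q_n$ lies in the wrong square is thus at most $Cr$.
The partition $\zeta$ has at most $C/r^2$ elements, and $h_\mu(T,\zeta)$ is at
most the entropy per step of any finite block. Conditioning on $\hat U$ and using
Fano's inequality, we obtain
\[
\fl h_\mu(T,\zeta)\le\frac{CM\ln K}{Ks}+\eta(p)+\eta(1-p)+p\ln\frac C{r^2}
\le Cr\ln\frac1r .
\]
\end{pf}

\begin{corollary}
Let $T$ be a $C^\infty$ diffeomorphism of a compact manifold, observed through a
separating family. For every $h>0$ there is $\epsilon(h)>0$ such that
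$\av\Psi(s)\ge\epsilon(h)$ for all $s\ge1$ and all ergodic measures with
$h_\mu\ge h$.
\end{corollary}

\begin{pf}
There is a function $h^*(\delta)$, the tail entropy, such that
$h_\mu\le h_\mu(T,\zeta)+h^*(\delta)$ for every invariant $\mu$ and every finite
partition of diameter at most $\delta$ (Bowen 1972). For $C^\infty$ maps,
$h^*(\delta)\to0$ as $\delta\to0$ (Buzzi 1997). Fix $\delta$ with
$h^*(\delta)<h/2$. By compactness, there are $n_0$ and $r_0$ such that two points
are $\delta$-close whenever their observables differ by at most $2r_0$ at all
times $|n|\le n_0$.

Let $r\le r_0$ be small, and suppose that $\av\Psi(s)\le r^{48}$. The join of
the partitions given by Theorem 6, one for each observable, has dynamical
entropy less than $h/2$. Its refinement over $|n|\le n_0$ has the same dynamical
entropy, and diameter at most $\delta$. Hence $h_\mu<h$, and
$\epsilon(h)=r^{48}$ will do.
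\end{pf}

Given $h$ and the constants in Theorem 3, we can therefore fix one finite width
$s$ with $C\exp(-cs^{2/(1+2\tau)})<\epsilon(h)$. At this width, the global
indicator separates all those tori from all ergodic components of entropy at
least $h$. Neither mixing rates nor sticking times enter the choice of $s$.

For analytic maps, $h^*(\delta)\le C_T\ln|\ln\delta|/|\ln\delta|$ (Yomdin 1991
for surfaces, Binyamini \& Novikov 2019 in general). For the standard map we may
take $n_0=1$ and $\delta=Cr$. So, whenever $\av\Psi(s)$ is small and positive,
\begin{equation}
h_\mu\le C_k\,\frac{\ln|\ln\av\Psi(s)|}{|\ln\av\Psi(s)|},
\end{equation}
where $C_k$ depends only on the parameter $k$ in (\ref{eq:map}).

\section{Conclusions}

At zero lag and with a Gaussian window, the indicator of Vozikis et al. (2018)
becomes the rate of production of spectral entropy. The resulting sum rule is
finite exactly for line spectra of finite Shannon entropy. On a single window,
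$\Psi$ is stretched-exponentially small for analytic Diophantine tori, while its
lower limit is at least the power of the chaotic part of the signal. A small
global value, at any one width, forces the Kolmogorov--Sinai entropy of a
$C^\infty$ diffeomorphism to be small. These statements hold for maps and for
sampled flows, in any dimension, and they need no deviation vector.

Some limitations should be kept in mind. Theorem 4 gives no rate of convergence.
Corollary 2 bounds the width of the window, but not the time that an individual
sticky orbit needs in order to sample the mean $\av\Psi$. The exponents in
Theorems 5 and 6 have not been optimized. Lastly, all our results are analytical
and refer to the exact integral (\ref{eq:Psi}). The effect of a finite frequency
grid, and a numerical comparison with other indicators, remain to be studied.

\References

\item[] Auger F, Chassande-Mottin \'E and Flandrin P 2012 {\it IEEE Signal
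  Process. Lett.} {\bf 19} 267
\item[] Benettin G, Galgani L and Strelcyn J M 1976 {\it Phys. Rev.} A {\bf 14}
  2338
\item[] Binyamini G and Novikov D 2019 {\it Ann. Math.} {\bf 190} 145
\item[] Bourgain J 1990 {\it J. Reine Angew. Math.} {\bf 404} 140
\item[] Bowen R 1972 {\it Trans. Amer. Math. Soc.} {\bf 164} 323
\item[] Buzzi J 1997 {\it Israel J. Math.} {\bf 100} 125
\item[] Carlen E A 1991 {\it J. Funct. Anal.} {\bf 97} 231
\item[] Cohen G and Conze J-P 2013 {\it Discrete Contin. Dyn. Syst.} {\bf 33}
  3981
\item[] Das S and Yorke J A 2018 {\it Nonlinearity} {\bf 31} 491
\item[] Gottwald G A and Melbourne I 2009 {\it Nonlinearity} {\bf 22} 1367
\item[] Korda M, Putinar M and Mezi\'c I 2020 {\it Appl. Comput. Harmon. Anal.}
  {\bf 48} 599
\item[] Laskar J 1993 {\it Physica D} {\bf 67} 257
\item[] McLeish D L 1974 {\it Ann. Probab.} {\bf 2} 620
\item[] Peligrad M and Wu W B 2010 {\it Ann. Probab.} {\bf 38} 2009
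\item[] Pesin Ya B 1977 {\it Russian Math. Surveys} {\bf 32}(4) 55
\item[] Powell G E and Percival I C 1979 {\it J. Phys. A: Math. Gen.} {\bf 12}
  2053
\item[] Rokhlin V A and Sinai Ya G 1961 {\it Dokl. Akad. Nauk SSSR} {\bf 141}
  1038
\item[] Ruth M and Bindel D 2024 Finding Birkhoff averages via adaptive
  filtering, arXiv:2403.19003
\item[] Salem R and Zygmund A 1954 {\it Acta Math.} {\bf 91} 245
\item[] Sander E and Meiss J D 2020 {\it Physica D} {\bf 411} 132569
\item[] Sander E and Meiss J D 2024 Computing Lyapunov exponents using weighted
  Birkhoff averages, arXiv:2409.08496
\item[] Skokos Ch 2001 {\it J. Phys. A: Math. Gen.} {\bf 34} 10029
\item[] Stam A J 1959 {\it Inform. Control} {\bf 2} 101
\item[] Tong Z and Li Y 2026a Optimal rates of uniform convergence for weighted
  Birkhoff averages via almost all rotations, arXiv:2607.06907
\item[] Tong Z and Li Y 2026b Laskar's frequency map analysis revisited,
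  arXiv:2608.02182
\item[] Vozikis Ch L, Varvoglis H and Tsiganis K 2000 {\it Astron. Astrophys.}
  {\bf 359} 386
\item[] Vozikis Ch, Kleidis K and Papaioannou S 2018 The power spectrum
  indicator: A new, efficient method for the early detection of chaos,
  arXiv:1808.00223
\item[] Yomdin Y 1991 {\it Ergodic Theory Dynam. Systems} {\bf 11} 583

\endrefs

\end{document}
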